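# Legendrian linking does not detect causality in causally simple spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove Chernov's Legendrian Low conjecture for causally simple spacetimes. For every $n\ge3$ there is a causally simple ultrastatic metric on $\mathbb R^{n+1}$ whose space of light rays is Hausdorff and overtwisted, and in which two chronologically related events have Legendrian unlinked skies. The example has a lightconvex timelike boundary that is singular along one line. In the other direction, we prove the conjecture for the interior of every globally hyperbolic spacetime with smooth, nonempty, lightconvex timelike boundary.

## 1. Introduction

Let $X^{n+1}$, $n\ge2$, be a strongly causal spacetime. Its inextendible null geodesics, or *rays*, form a contact manifold $\mathcal N$, the *lightspace*, which need not be Hausdorff. The rays through an event $x$ form a Legendrian sphere $\mathfrak S_x$, the *sky* of $x$.

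The spacetime is *causally simple* if it is causal and all sets $J^\pm(x)$ are closed. It is *refocusing* if some event has a neighbourhood $V$ with the following property: for each neighbourhood $U\subset V$ of that event there is $y\notin U$ all of whose rays meet $U$.

**Conjecture** (Chernov [C1, Conjecture 3.4]). *Let $X$ be causally simple, and suppose that the manifold $X$ carries no causally simple refocusing metric. Then a link formed by the skies of two causally related events is never Legendrian isotopic to one formed by the skies of two causally unrelated events.*

### Previous results

Chernov and Nemirovski proved this conclusion for globally hyperbolic spacetimes whose Cauchy surface has noncompact universal cover [CN1], [CN2, Theorem 10.4]. This settled conjectures of Low and of Natário and Tod [NT]. Chernov treated further globally hyperbolic cases in [C2].

For causally simple nonrefocusing spacetimes, Chernov proved the weaker statement in which the isotopy must consist of skies. He also proved the conjecture assuming suitable embeddings of $X$ and $\mathcal N$ into a globally hyperbolic spacetime and its lightspace [C1]. Hedicke and Suhr showed that such embeddings need not exist and that $\mathcal N$ can be non-Hausdorff [HSu]. Hedicke showed that $\mathcal N$ is standard for star-shaped causally simple subsets of Minkowski space [H].

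Herrera and Sánchez [HS] studied globally hyperbolic spacetimes with timelike boundary. They proved that lightconvexity of the boundary, causal simplicity of the interior, and Hausdorffness of $\mathcal N$ are equivalent. They did not consider linking.

### New results

**Theorem A.** *For every $n\ge3$ there is a smooth Riemannian metric $g$ on $\mathbb R^n$ such that $X=(\mathbb R\times\mathbb R^n,-dt^2+g)$ has the following properties.*

1. *$X$ is causally simple and $\mathcal N$ is Hausdorff.*
2. *$\mathcal N$ is overtwisted.*
3. *There are events $x,y,y'$, with $y\in I^+(x)$ and $y'$ causally unrelated to $x$, such that $\mathfrak S_y$ and $\mathfrak S_{y'}$ are Legendrian isotopic in $\mathcal N\setminus\mathfrak S_x$.*
4. *The manifold $\mathbb R^{n+1}$ carries no causally simple refocusing metric.*

*Thus the conjecture fails in every spacetime dimension at least four, even when $\mathcal N$ is assumed Hausdorff.*

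To my knowledge, these are also the first overtwisted lightspaces. Theorem A makes no claim in dimension $2+1$.

A timelike boundary is *lightconvex* if $\operatorname{Hess}\rho(v,v)\le0$ for all null vectors $v$ tangent to it. Here $\rho$ is a boundary defining function that is positive inside.

**Theorem B.** *Let $X^{n+1}$, $n\ge2$, be the interior of a smooth globally hyperbolic spacetime with nonempty lightconvex timelike boundary. Then the conclusion of the conjecture holds for $X$.*

This covers anti-de Sitter space, and the asymptotically anti-de Sitter spacetimes of [HS] whose conformal extension is smooth.

Both theorems use the key idea of [HS]: a family of strictly lightconvex barriers prevents rays from approaching the boundary and returning. The local barrier argument goes back to Hintz and Uhlmann [HU]. For Theorem A we place such barriers on the side of a cone. The conical examples in [HS] have non-Hausdorff lightspaces because rays pass close to the vertex and come back. In our cone the side absorbs all such rays.

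### Tools

We use the following published results.

- **[CMP, Theorem 1.1].** A contact manifold of dimension $2n-1\ge5$ is overtwisted if it contains $(\mathbb R^3\times\mathbb C^{n-2},\ker(\alpha_{\rm ot}+\lambda_{\rm st}))$. Here $\alpha_{\rm ot}$ is any overtwisted contact form on $\mathbb R^3$ and $\lambda_{\rm st}$ is the standard Liouville form.
- **[BEM, Theorem 1.1].** An almost contact structure that is genuine near a closed set $A$ is homotopic relative to $A$ to a contact structure.
- **[BEM, Theorem 1.2].** Let the closed set $A$ have connected complement. Suppose two contact structures agree near $A$, are overtwisted off $A$, and are homotopic relative to $A$ as almost contact structures. Then they are homotopic relative to $A$ as contact structures.

We also use Dehn's lemma, the Whitney trick [M, Theorem 6.6], and standard facts on Legendrian knots [G].

## 2. The cone and its geodesics

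**Lemma 1.** *There is a metric $h$ on $\mathbb R^2$, Euclidean near $0$ and outside a compact set, such that the curve $C(e)=\exp_0(\pi e/2)$, $e\in S^1$, co-oriented by the outgoing geodesics, has these properties.*

*(a) $C$ is immersed and its self-intersections are transverse double points.*

*(b) In some rectangle with coordinates $(\theta,z)$, $C$ consists of a graph $z=f_-(\theta)$ co-oriented upwards and a graph $z=f_+(\theta)$ co-oriented downwards. The function $f=f_+-f_-$ has exactly three zeros $\theta_1<\theta_2<\theta_3$. They are simple and interior, and $f>0$ for $\theta<\theta_1$.*

*Proof.* Immerse a closed disc $D$ in the plane as a horseshoe whose two ends touch along a segment $I\times\{0\}$, and which is otherwise embedded. Near the segment, the lower end is bounded by $z=0$ and the upper end by $z=f_0(\theta)\ge0$, where $f_0$ vanishes exactly on $I$.

Choose $f_1$ supported near $I$, nonnegative off $I$, positive at the endpoints of $I$, and with exactly four zeros in $I$, all simple. Push the upper end to $z=f_0+\kappa f_1$, with $\kappa>0$ small. The new boundary curve $C$, co-oriented outwards, satisfies (a). It satisfies (b) in a rectangle containing the first three zeros.

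Give $D$ the pulled-back flat metric. Points where the immersion is not one-to-one lie within $O(\kappa)$ of $\partial D$. For small $\kappa$ they lie in a thin collar on which the distance to $\partial D$ is smooth.

Place the origin at the image of a point outside this collar. Choose $\sigma:D\to[0,\pi/2]$ equal to the distance from the origin near that point, equal to $\pi/2-\operatorname{dist}(\cdot,\partial D)$ on the collar, and smooth without critical points in between.

Let $h$ be $|d\sigma|^2$ times the Euclidean metric on the image of $D$, and Euclidean elsewhere. This is well defined and smooth, since the factor equals $1$ on the collar and near the origin. As $|d\sigma|_h=1$, the gradient lines of $\sigma$ are the unit speed geodesics from $0$. They reach $C$ orthogonally at time $\pi/2$. ∎

Properties (a) and (b) persist under $C^1$-small perturbations of $C$.

Choose $R$ so that the image of $D$ lies in $\{|q|<R-1\}$. For small $\varepsilon>0$ put
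$$
m(q)=1+\varepsilon|q|^2,\qquad M=(0,\infty)\times\{|q|<R\},\qquad g_0=m(q)^2(dr^2+r^2h).
$$
Then $M$ is diffeomorphic to $\mathbb R^3$. Below, $|q|$ is the Euclidean norm, while $|v|$ and $\nabla$ refer to $h$.

Write a unit covector of $g_0$ as $u\,dr+r\eta$, where $\eta=h(v,\cdot)$. The unit cotangent bundle is $(0,\infty)\times\Sigma$, where
$$
\Sigma=\{(q,v,u):\ |q|<R,\ u^2+|v|^2=m^2\}.
$$
The closure $\overline\Sigma$ is compact.

Let $s$ be arclength and define $\tau$ by $ds=rm^2d\tau$. Hamilton's equations become
$$
\dot q=v,\qquad \nabla_\tau v=m\nabla m-uv,\qquad \dot u=|v|^2,\qquad \dot r=ru. \tag{1}
$$
The first three equations define a vector field $\Xi$ on $\Sigma$, which extends over $|q|\ge R$.

Put $\alpha=du-\eta$, regarding $\eta$ as the tautological one-form. Direct computation gives
$$
\alpha(\Xi)=0,\qquad \mathcal L_\Xi\alpha=-u\alpha,\qquad \frac{d(ru)}{ds}=1,\qquad u\,dr+r\eta=d(ru)-r\alpha. \tag{2}
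$$
Reversal of geodesics is the involution $(q,v,u)\mapsto(q,-v,-u)$. It changes the signs of $\Xi$ and $\alpha$.

For $|q|\ge R-1$ we have
$$
\frac{d^2}{d\tau^2}|q|^2=2|v|^2+4\varepsilon m|q|^2-u\frac{d}{d\tau}|q|^2. \tag{3}
$$
So every critical point of $|q|$ along an orbit in this region is a strict local minimum. The level sets of $|q|$ are our barriers. In particular, an orbit that reaches $|q|=R$ from inside does so transversally.

The hypersurface $\Sigma_0=\Sigma\cap\{u=0\}$ is transverse to $\Xi$, and each orbit meets it at most once. With the form $\alpha=-\eta$, it is the standard contact cosphere bundle of the disc $|q|<R$.

**Lemma 2.** *For small $\varepsilon>0$ the following hold.*

*(i) The zeros of $\Xi$ are $a_\pm=(0,0,\pm1)$. Both are hyperbolic, with two-dimensional stable and unstable manifolds. Every half-orbit either leaves $\Sigma$ in finite time or converges to a zero.*

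*(ii) Let $W_-$ be the unstable manifold of $a_-$ and $W_+$ the stable manifold of $a_+$. Every nonconstant orbit in $W_\pm$ meets $\Sigma_0$. The set $\Lambda_-=W_-\cap\Sigma_0$ is the Legendrian lift of a co-oriented closed curve satisfying (a) and (b). The set $\Lambda_+=W_+\cap\Sigma_0$ is the lift of the same curve with the opposite co-orientation. In particular, $\Lambda_-\cap\Lambda_+=\emptyset$.*

*Proof.* (i) The linearization at $a_\pm$ is $\ddot q=2\varepsilon q\mp\dot q$. Since $\dot u=|v|^2$, the limit set of a half-orbit that stays in $\overline\Sigma$ is a connected invariant subset of $\{v=0\}$. On such a set $\nabla m=0$, so it is $a_+$ or $a_-$.

(ii) Fix $\ell_0<\pi/4$ such that $h$ is Euclidean on $|q|\le\ell_0$. There, each plane of radial motions is invariant and has a saddle at $a_-$. The unstable curves of these saddles fill $W_-$ near $a_-$.

Along such a curve write $q=\ell e$, $v=m\sin\psi\,e$ and $u=-m\cos\psi$, with $e\in S^1$ fixed. Then $\psi\to0$ as $\ell\to0$, and (1) gives
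$$
\frac{d\psi}{d\ell}=1+\frac{2\varepsilon\ell}{m}\cot\psi .
$$
While $\psi\le\pi/2$ this implies $\psi\ge\ell$. Hence $\cot\psi\le1/\ell$, and so $\psi\le(1+2\varepsilon)\ell$. As $\varepsilon\to0$, the circle in which these curves reach $\ell=\ell_0$ therefore converges smoothly to
$$
\{(\ell_0e,\ \sin\ell_0\,e,\ -\cos\ell_0):e\in S^1\}.
$$

For $\varepsilon=0$, the orbits through this circle are
$$
q=\gamma(\sigma),\qquad v=\sin\sigma\,\gamma'(\sigma),\qquad u=-\cos\sigma,\qquad \dot\sigma=\sin\sigma,
$$
where $\gamma$ is a unit speed $h$-geodesic from $0$. They cross $u=0$ transversally along the lift of $C$.

By smooth dependence, $\Lambda_-$ is smoothly close to that lift for small $\varepsilon$. The form $\alpha$ vanishes on the circle $\ell=\ell_0$, so $\Lambda_-$ is Legendrian by (2). It is thus the lift of a curve close to $C$. Reversal gives the statement about $\Lambda_+$, and (a) gives disjointness. ∎

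Fix such an $\varepsilon$.

**Lemma 3.** *There is $c\in(0,1)$ such that every $g_0$-geodesic segment in $M$ with endpoint radii $r_0,r_1$ satisfies*
$$
c\min(r_0,r_1)\le r\le\max(r_0,r_1).
$$

*Proof.* By (1), $\log r$ is convex in $\tau$. This gives the upper bound.

At an interior minimum of $r$ we have $u=0$. Every point of the compact set $\overline\Sigma\cap\{u=0\}$ flows into $|q|>R$ in finite positive or negative time. Otherwise its orbit would run from $a_-$ to $a_+$, contrary to Lemma 2.

By compactness, these times can be bounded in absolute value by some $\tau_0$. So one endpoint of the segment is within $\tau$-time $\tau_0$ of the minimum. Take $c=\exp(-\tau_0\max_{|q|\le R}m)$. ∎

## 3. Causal simplicity and Hausdorffness

**Proposition 4.** *Let $g_1$ be a metric on $M$ equal to $g_0$ outside a compact set, and let $n\ge3$. Then*
$$
X(g_1)=(\mathbb R\times M\times\mathbb R^{n-3},\ -dt^2+g_1+|dw|^2)
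$$
*is causally simple and has Hausdorff lightspace.*

*Proof.* *Hausdorffness.* Let $K=[r_0,r_1]\times\{|q|\le R'\}$, with $R-1<R'<R$, contain the support of $g_1-g_0$. An excursion of a geodesic outside $K$ is a $g_0$-geodesic with endpoints in $K$. By (3) and Lemma 3, it stays in $[cr_0,r_1]\times\{|q|\le R'\}$.

Consequently, null segments of $X(g_1)$ with endpoints in a compact set stay in a compact set. They also have bounded affine length when parametrized by $t$. So the relation of being tangent to the same ray is closed in the bundle of null directions. The quotient map is open, so $\mathcal N$ is Hausdorff.

*Causal simplicity.* It suffices to show that any two points of $(M,g_1)$ are joined by a minimizing geodesic. The same then holds in $M\times\mathbb R^{n-3}$, and the causal relation is given by the closed condition $t'-t\ge\operatorname{dist}$.

The metric $g_1$ is bi-Lipschitz to $dr^2+r^2h$. Its completion is therefore a proper length space, obtained by adding the side $|q|=R$ and a vertex $O$. Take a shortest curve in the completion between two points of $M$.

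This curve cannot touch the side. Indeed, extend $g_0$ across the side by the same formula. Two nearby points of $\{|q|\le R\}$ close to the side are joined by a unique shortest curve of the extension. By (3), the interior of that curve lies in $|q|<R$.

Suppose the curve passes through $O$. Near $O$ its two halves are $g_0$-geodesics on which $r\to0$. This takes infinite $\tau$-time, so $q\to0$ on both halves by Lemma 2(i). The two points at a small radius $r$ can thus be joined, at constant radius, by a curve of length $o(r)$. The route through $O$ has length at least $2r$. This contradicts minimality. ∎

## 4. An overtwisted three-manifold of geodesics

Let $G$ be the space of oriented inextendible geodesics of $(M,g_0)$. By (2), each has the canonical arclength parameter $s=ru$. Its null lifts to $\mathbb R\times M$ are given by $t=t_0+s$. So the lightspace of $\mathbb R\times M$ is $G\times\mathbb R$, and $G$ is a Hausdorff manifold.

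By (2), $\lambda=r\alpha$ descends to $G$, and
$$
-dt+u\,dr+r\eta=-(dt_0+\lambda).
$$
This is a contact form, so $d\lambda$ is symplectic. The dilations $r\mapsto\kappa r$ act on $G$ and multiply $\lambda$ by $\kappa$. Their generator lies in $\ker\lambda$.

Let $G_b\subset G$ consist of the geodesics on which $r$ is bounded. By Lemma 2(i), these are the geodesics whose $\Xi$-orbit is not contained in $W_-\cup W_+$.

The set $G_b$ is open, and $\sup r$ is locally bounded on it. To see this, take $\gamma\in G_b$ and consider each half separately. If the half exits through the side, it does so transversally, and so do nearby geodesics. Otherwise $r\to0$ along it. Nearby geodesics then reach a very small radius, and by Lemma 3 they cannot return to the initial radius.

The function $\sup r$ is also locally bounded away from zero, and is homogeneous of degree one. Hence dilations act properly and freely on $G_b$. The quotient
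$$
Y=G_b/\mathbb R_+
$$
is a Hausdorff contact three-manifold with symplectization $(G_b,\lambda)$.

Equivalently, $Y$ is the orbit space of $\Xi$ on $\Sigma\setminus(W_-\cup W_+)$. It contains $\Sigma_0\setminus(\Lambda_-\cup\Lambda_+)$ as an open contact submanifold.

**Lemma 5.** *Let $\Lambda^s$, $s\ge0$, be a Legendrian isotopy in $\Sigma_0$ starting at $\Lambda_+$ or $\Lambda_-$. Suppose that the function $\alpha(\partial_s\Lambda^s|_{s=0})$ on the circle has exactly two zeros, both simple. Let $E\subset\Sigma_0\setminus(\Lambda_-\cup\Lambda_+)$ be compact. Then, for small $s>0$, $\Lambda^s$ is a contractible loop in $Y\setminus E$.*

*Proof.* By reversal we may assume $\Lambda^0=\Lambda_+$.

Orbits through $E\cup\Lambda_-$ leave $\Sigma$ in uniformly bounded positive time, and they have $u<0$ in negative time. They therefore avoid a neighbourhood $\mathcal U$ of $a_+$. Since $W_+\cap\{u\ge0\}$ is an embedded closed disc, we may assume
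$$
\mathcal U\cong D^2\times D^2,\qquad W_+\cap\mathcal U=D^2\times\{0\},\qquad u>0\text{ on }\mathcal U.
$$

Flow the loops $\Lambda^s$ for a fixed large time. For small $s$ this gives loops $\ell_s\subset\mathcal U$, where $\ell_0$ is an embedded circle in $W_+$ surrounding $a_+$ and transverse to $\Xi$. Flowing does not change the image in $Y$.

It is enough to show that the normal component of $\nu=\partial_s\ell_s|_{s=0}$ is nowhere zero and has winding number zero in a trivialization over the disc. Then $\ell_s$ is contractible in $\mathcal U\setminus W_+$, which maps into $Y\setminus E$.

Let $\Phi(s,\tau,\vartheta)$ be the time-$\tau$ flow of the point $\Lambda^s(\vartheta)$. By (2),
$$
\Phi^*\alpha=\varphi\,ds,\qquad \partial_\tau\varphi=-u\varphi .
$$
At $s=0$, regard $\varphi$ as a function on $W_+\setminus\{a_+\}$. Its restriction to $\ell_0$ has exactly two zeros, both simple, and
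$$
d\alpha(\cdot,\nu)|_{TW_+}=d\varphi .
$$

On $\mathcal U$ the functions $(q,\eta)$ are coordinates, so $d\alpha=-d\eta$ is symplectic. The disc $W_+$ is Lagrangian, since $\alpha$ vanishes on it. Thus $d\alpha$ identifies its normal bundle with $T^*W_+$ over the whole disc. It remains to find the winding number of $d\varphi$ along $\ell_0$.

Orient the disc so that $\vartheta$ runs counterclockwise. The frame $(-\Xi,\partial_\vartheta)$ has winding number $+1$. In this frame, $d\varphi$ has components $(u\varphi,\partial_\vartheta\varphi)$. This vector never vanishes. It crosses the vertical axis exactly twice, both times clockwise, so its winding number is $-1$. The total is $0$. ∎

In surgery language, Lemma 5 says that the curves of slope $+1$ relative to the contact framings of $\Lambda_\pm$ become contractible in $Y$. The next argument is in the spirit of the criteria of Ding, Li and Wu for overtwisted contact $(+1)$-surgeries [DLW].

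**Proposition 6.** *$Y$ is overtwisted.*

*Proof.* We construct a Legendrian unknot with Thurston–Bennequin invariant $\operatorname{tb}=0$.

In the rectangle of (b), replace $z$ by $z-f_-(\theta)$. The upward covectors $dz-p\,d\theta$ give a contact chart of $\Sigma_0$ in which
$$
\Lambda_-=j^10,\qquad \Lambda_+=j^1f .
$$
Here $j^1f=\{(\theta,f(\theta),f'(\theta))\}$.

*Two annuli.* Fix $\theta_*\in(\theta_2,\theta_3)$. Choose a smooth function $\beta$ equal to $f$ for $\theta\le\theta_*$ and positive for $\theta\ge\theta_*$. In the chart put
$$
\Lambda_-^s=j^1(s\beta),\qquad \Lambda_+^s=j^1(f-s\beta).
$$
Since $\beta>0$ at both ends, these extend to Legendrian isotopies of the whole circles: push the rest of each front sideways with nonzero normal speed. Both isotopies satisfy the hypothesis of Lemma 5, with zeros at $\theta_1$ and $\theta_2$.

For small $\delta>0$, the sets $A_\pm=\bigcup_{0\le s\le\delta}\Lambda_\pm^s$ are disjoint embedded annuli. Put $K_\pm=\Lambda_\pm^\delta$.

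*A band.* The function $k=f-2\delta\beta$ has exactly three zeros $\theta_1,\theta_2,\theta_3'$. They are simple, and $\theta_*<\theta_3'<\theta_3$. Put
$$
B=\{j^1(\delta\beta+ak)(\theta):\ 0\le a\le1,\ \theta_1\le\theta\le\theta_3'\}.
$$
This is an embedded rectangle, because $(k,k')$ never vanishes.

It meets $A_\pm$ only in its edges on $K_\pm$, as we now check.

- For $\theta\le\theta_*$, the sets $A_-$, $B$, $A_+$ consist of the multiples of the nonzero jet $(f,f')$ with factors in $[0,\delta]$, $[\delta,1-\delta]$, $[1-\delta,1]$ respectively.
- For $\theta_*\le\theta\le\theta_3'$, we have $\delta\beta\le z\le f-\delta\beta$ on $B$. On $A_-\setminus K_-$ we have $z<\delta\beta$, and on $A_+\setminus K_+$ we have $z>f-\delta\beta$.

Choose a closed ball neighbourhood $\mathcal B$ of $B$ in the chart, disjoint from $\Lambda_\pm$.

*Two discs.* Apply Lemma 5 with $E$ the union of $\mathcal B$ and all the curves $\Lambda_\pm^s$, $\delta/2\le s\le\delta$. For small $s_0>0$, the loops $\Lambda_\pm^{s_0}$ contract in $Y\setminus E$. Adding the annuli $s_0\le s\le\delta$ gives singular discs $\Delta_\pm$ in $Y$ bounded by $K_\pm$. Their interiors miss $K_-\cup K_+\cup B$.

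It follows that $\operatorname{lk}(K_-,K_+)=0$, and that $A_\pm$ gives the Seifert framing of $K_\pm$.

In a one-jet neighbourhood of $K_\pm$, the push-off along $A_\pm$ is the jet of a function with two simple zeros. Its front crosses that of $K_\pm$ twice. Both crossings are positive, because the strands are oriented in the same direction. So the Seifert framing exceeds the contact framing by one. Hence $\operatorname{tb}(K_\pm)=-1$ and
$$
\operatorname{tb}(K_-\cup K_+)=-2 .
$$

*The band sum.* The ends of $B$ lie over zeros of $k$. They have constant $\theta$ and $z$, so they are Legendrian. The band sum of $K_-$ and $K_+$ along $B$ is thus a piecewise smooth Legendrian knot. Round its corners to obtain a smooth Legendrian knot $K$, whose front has one cusp at each end of the band.

The band sum bounds the singular disc $\Delta_-\cup B\cup\Delta_+$, which has no singularities near its boundary. By Dehn's lemma, $K$ is an unknot in $Y$.

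Orient $K_\pm$ compatibly with $K$. They then run in opposite directions along $B$, so their three crossings in the chart are negative. Passing from $K_-\cup K_+$ to $K$ removes these crossings and adds two cusps.

This modification takes place in the ball $\mathcal B\subset Y$. The resulting change in $\operatorname{tb}$ is therefore given by the usual front formula, writhe minus half the number of cusps. We obtain
$$
\operatorname{tb}(K)=-2+3-1=0 .
$$
Unknots in a tight contact manifold have $\operatorname{tb}\le-1$. So $Y$ is overtwisted. ∎

## 5. Proof of Theorem A

### The lightspace is overtwisted

Consider the rays of $X(g_0)$ whose projection to $M$ is a geodesic $\gamma\in G_b$. They form an open set $\mathcal N_b$ of the lightspace. Using the parameter $s=ru$, they are
$$
s\mapsto(t_0+\omega s,\ \gamma(s),\ w_0+s\zeta),\qquad \omega=\sqrt{1+|\zeta|^2},
$$
with $t_0\in\mathbb R$ and $w_0,\zeta\in\mathbb R^{n-3}$. Substitute this into the canonical form $-\omega\,dt+u\,dr+r\eta+\zeta\cdot dw$ and use (2). Up to sign, the contact form on $\mathcal N_b$ is
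$$
\lambda+\omega\,dt_0-\zeta\cdot dw_0 . \tag{4}
$$

Let $U\cong\mathbb R^3$ be a relatively compact neighbourhood of an overtwisted disc in $Y$. Choose a contact form $\alpha_Y$ compatible with $\lambda$, and a smooth function $H\ge0$ that is positive exactly on $U$. Put $\alpha_{\rm ot}=\alpha_Y/H$ on $U$.

The Reeb field of $\alpha_{\rm ot}$ is the contact vector field with Hamiltonian $H$. That field is smooth on $Y$ and vanishes off $U$. So the Reeb flow $\phi_t$ is complete on $U$.

Over $U$, write $\lambda=\varrho\,\alpha_{\rm ot}$ with $\varrho\in(0,\infty)$. Dividing (4) by $\varrho$ gives
$$
\alpha_{\rm ot}+\mu,\qquad \mu=(\omega\,dt_0-\zeta\cdot dw_0)/\varrho .
$$
The vector $(\omega,-\zeta)/\varrho$ ranges diffeomorphically over an open convex cone $\Gamma\subset\mathbb R^{n-2}$. So $(\Gamma\times\mathbb R^{n-2},d\mu)$ is symplectomorphic to $T^*\Gamma\cong\mathbb C^{n-2}$.

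Under this identification, $\mu=\lambda_{\rm st}+dF$ for some function $F$. The diffeomorphism $(a,b)\mapsto(\phi_{F(b)}(a),b)$ of $U\times\mathbb C^{n-2}$ pulls $\alpha_{\rm ot}+\lambda_{\rm st}$ back to $\alpha_{\rm ot}+\mu$. By [CMP], $\mathcal N_b$ is overtwisted.

An overtwisted disc is compact. So one of them has a neighbourhood $\mathcal O\subset\mathcal N_b$ all of whose rays stay in $\{r<R_0\}$, for some $R_0$.

Now change $g_0$ on a compact subset of $\{r>R_0\}$ to a metric $g_1$ containing a spherical shell isometric to $S^2\times[-10,10]$, with $S^2$ the unit sphere. Let $X=X(g_1)$, with lightspace $(\mathcal N,\xi)$.

Proposition 4 gives assertion 1. The rays in $\mathcal O$ are unaffected by the change, so $\mathcal O\subset\mathcal N$. This gives assertion 2.

### Unlinking the skies

The choice of events is in the spirit of Low's example of smoothly unlinked skies; see [NT].

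Let $\Omega=S^2\times(-10,10)\times\mathbb R^{n-3}$. Take points $o,o'\in S^2\times\{0\}\times\{0\}$ at distance $1$, and put
$$
x=(0,o),\qquad y_t=(t,o')\quad(0\le t\le6).
$$
Then $y'=y_0$ is causally unrelated to $x$, and $y=y_6$ lies in $I^+(x)$. Note that $2\pi-1<6<2\pi$.

The rays crossing $\{0\}\times\Omega$ form an open set $V\subset\mathcal N$ disjoint from $\mathcal O$. It is the unit cotangent bundle of $\Omega$, so it is simply connected. The sky $\mathfrak S_x$ is the fibre over $o$. The sky $\mathfrak S_{y_t}$ is the image of the fibre over $o'$ under the geodesic flow for time $-t$.

There is no geodesic loop at $o'$ of length at most $6$. Hence
$$
Z=\bigcup_{0\le t\le6}\mathfrak S_{y_t}\cong S^{n-1}\times[0,6]
$$
is embedded in $V$.

The set $Z\cap\mathfrak S_x$ consists of two interior points of $Z$. They correspond to the great-circle arcs from $o'$ to $o$, of lengths $1$ and $2\pi-1$. Along a great circle, the Jacobian of $\exp_{o'}$ is $\sin t/t$. So the two intersections are transverse and have opposite signs.

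We have $\dim V=2n-1\ge5$ and $\dim Z=n\ge3$. Also, $V\setminus Z$ is simply connected, because a regular neighbourhood of $Z$ is a tubular neighbourhood of a sphere of codimension $n\ge3$.

The Whitney trick therefore applies. It gives a compactly supported smooth isotopy $\Psi_s$ of $V$, equal to the identity near $\partial Z$, such that $Z'=\Psi_1(Z)$ misses $\mathfrak S_x$. Extend it by the identity to $\mathcal N$.

We now make this unlinking Legendrian. Put $\xi_s=(\Psi_s)_*\xi$. Choose $\chi:\mathcal N\to[0,1]$ equal to $1$ near $Z'$ and to $0$ near $\mathfrak S_x$.

At each $a\in\mathcal N$, take the hyperplane of $\xi_{s\chi(a)}$ with its conformal symplectic structure. This defines a homotopy of almost contact structures starting at $\xi$. It is stationary near $\mathfrak S_x\cup\partial Z$ and outside a compact subset of $V$. Its final structure equals $\xi_1$ near $Z'$.

By [BEM, Theorem 1.1], there is a contact structure $\xi'$ with these properties:

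- $\xi'=\xi_1$ near $Z'$;
- $\xi'$ is homotopic to $\xi$ through almost contact structures that equal $\xi$ near $\mathfrak S_x\cup\partial Z$ and outside a compact set $V_0\subset V$.

Choose a connected relatively compact open set $\mathcal Q\subset\mathcal N$ containing $V_0$, $\mathfrak S_x$, $\partial Z$ and an overtwisted disc in $\mathcal O$. Put
$$
A=(\mathcal N\setminus\mathcal Q)\cup\mathfrak S_x\cup\partial Z .
$$
The complement of $A$ is connected, and both $\xi$ and $\xi'$ are overtwisted on it.

By [BEM, Theorem 1.2] and Gray stability, there is a diffeomorphism $\Theta$, equal to the identity near $A$, with $\Theta_*\xi'=\xi$. Then
$$
t\mapsto\Theta\Psi_1(\mathfrak S_{y_t})
$$
is a $\xi$-Legendrian isotopy from $\mathfrak S_{y'}$ to $\mathfrak S_y$ that misses $\mathfrak S_x$. This gives assertion 3.

### No causally simple metric on $\mathbb R^{n+1}$ is refocusing

Suppose such a metric is refocusing at $x$. It is strongly causal. Kinlaw [K] proved that, under strong causality, the condition $y\notin U$ in the definition may be replaced by $y\notin V$.

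Shrink $V$ so that it is causally convex and carries a temporal function. The level set $S\subset V$ through $x$ is then acausal. Fix a small coordinate ball $P\subset S$ centred at $x$.

Take causally convex neighbourhoods $U_k$ shrinking to $x$, and events $y_k\notin V$ all of whose rays meet $U_k$. By causal convexity, $U_k$ cannot be met both before and after $y_k$. Passing to a subsequence and reversing time if necessary, we may assume it is always met after $y_k$.

All rays from $y_k$ cross $S$ exactly once, in balls $P_k\subset P$ shrinking to $x$. By causal simplicity, $\partial I^+(y_k)=J^+(y_k)\setminus I^+(y_k)$ is covered by these rays. So it misses the connected set $P\setminus P_k$.

Choose one ray from each $y_k$. Near $x$, a subsequence converges to a ray through $x$. Take a point $x_-\in V$ on the limit ray, before $x$ and so close to it that $I^+(x_-)$ meets $P$.

Since $y_k\notin V$, the point $x_-$ is a limit of points of $J^+(y_k)$. Hence, for large $k$, $I^+(y_k)$ contains a fixed point of $P\setminus\{x\}$. It follows that
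$$
P\setminus P_k\subset I^+(y_k).
$$

Fix $z\in I^-(x)$ so close to $x$ that its future rays cross $S$ in a compact subset of $P\setminus\{x\}$. Take $k$ large and put $y=y_k$. Then every future ray from $z$ enters $I^+(y)$. Also, every future ray from $y$ enters $U_k\subset I^+(z)$.

Put $\mathcal F=I^+(y)\cup I^+(z)$. Its boundary is covered by the future rays from $y$ and $z$. Each of them enters $\mathcal F$ and stays there. By compactness of the spheres of null directions, $\partial\mathcal F$ is compact.

The complement of a large ball in $\mathbb R^{n+1}$ is connected, so either $\mathcal F$ or its complement is relatively compact. But $\mathcal F$ contains a future-inextendible timelike curve. Its complement contains $y$ or $z$, and hence a past-inextendible timelike curve. Strong causality forbids either curve to stay in a compact set.

This contradiction gives assertion 4 and completes the proof of Theorem A. ∎

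## 6. Proof of Theorem B

By the splitting theorem of [AFS] and a conformal change, we may assume that the spacetime with boundary is
$$
\overline X=\mathbb R\times\overline S,\qquad g=-dt^2+g_t,
$$
with Cauchy slices. The conformal change preserves lightconvexity [HS]. The interior $S$ of $\overline S$ is noncompact. Let $\rho$ be a boundary defining function on $\overline S$, positive on $S$.

Suppose there is a Legendrian isotopy of links from the skies of a causally related pair to those of an unrelated pair. Its trace in $\mathcal N$ is compact. So there is a compact set $Q\subset X$ whose interior meets every ray of the trace. We may assume that this interior contains the four events and a causal curve joining the related pair.

Choose $T$ with $Q\subset\{|t|<T\}$. By global hyperbolicity, the set
$$
Q'=(J^+(Q)\cup J^-(Q))\cap\{|t|\le T\}
$$
is compact in $\overline X$.

*Barriers.* Parametrize rays by $t$. Then $\rho$, $\dot\rho$ and $\ddot\rho$ are smooth functions on the bundle of null directions of $\overline X$.

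Since the boundary is timelike, $\rho$ and $\dot\rho$ have independent differentials on their common zero set. On that set $\ddot\rho\le0$, by lightconvexity. Taylor's theorem and compactness give a constant $C_0$ such that
$$
\ddot\rho\le C_0(\rho+|\dot\rho|)\quad\text{over }Q'.
$$

Choose $\kappa>0$ with $\kappa^2>C_0(1+\kappa)$, and put $b=e^{-\kappa t}\rho$. At a point of $Q'\cap X$ where $\dot b=0$, we have $\dot\rho=\kappa\rho$. Therefore
$$
\ddot b=e^{-\kappa t}(\ddot\rho-\kappa^2\rho)<0. \tag{5}
$$

*Pushing the boundary to infinity.* Choose $\delta>0$ with $Q\subset\{b>\delta\}$. Choose a smooth function $\chi$ on $(0,\infty)$ with
$$
0\le\chi(b)\le\frac1{2\kappa^2b^2},
$$
such that the upper bound is attained near $0$ and $\chi=0$ for $b\ge\delta$. On $X$ put
$$
\tilde g=g+\chi(b)\,db^2 .
$$

The slices are $\tilde g$-spacelike and $\tilde g(\partial_t,\partial_t)\le-\tfrac12$. So $\tilde g$ is Lorentzian, and its causal cones lie inside those of $g$.

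A $\tilde g$-causal curve parametrized by $t$ satisfies $\chi(b)\dot b^2\le1$. Thus $\log b$ has bounded derivative where $b$ is small, and the curve cannot reach the boundary in finite time. Hence $\widetilde X=((-T,T)\times S,\tilde g)$ is globally hyperbolic with Cauchy surface $S$.

*Comparing lightspaces.* The two metrics have the same null vectors $v$ in $\ker db$. For these,
$$
\operatorname{Hess}_{\tilde g}b(v,v)=\frac{\operatorname{Hess}_g b(v,v)}{1+\chi(b)\,g^{-1}(db,db)},
$$
and the denominator is at least $\tfrac12$. So, by (5), every critical point of $b$ along a ray in $Q'$ is a strict maximum, for either metric.

Within the slab $|t|<T$, a ray of either metric that meets $Q$ stays in $Q'$. It therefore meets $\{b>\delta,\ |t|<T\}$ in a single segment. The two metrics agree on that region.

Matching these segments gives a bijection between the rays of $X$ and of $\widetilde X$ that meet the interior of $Q$. It is a contactomorphism, as one sees on local spacelike slices inside $Q$. It preserves the skies of the four events.

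The isotopy therefore transfers to the lightspace of $\widetilde X$. The related pair is still related, by the chosen curve. The unrelated pair is still unrelated, because the cones have only narrowed. Since $S$ is noncompact, this contradicts the theorem of Chernov and Nemirovski [CN2, Theorem 10.4] quoted in the introduction. ∎
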